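\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,top=2.5cm,right=3cm,bottom=2.5cm]{geometry}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\supp}{supp}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}

\begin{document}

\title[A short proof for the rainbow Erd\H{o}s-Rothschild problem]{A short proof for the extended rainbow Erd\H{o}s-Rothschild problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoppen, Lefmann and Nolibos proved that, for $r\ge r_0(k,s)$ and large $n$, the Tur\'an graph $T_{k-1}(n)$ is the only $n$-vertex graph with the maximum number of $r$-edge-colorings in which every $K_k$ receives fewer than $s$ colors. We give a short proof that needs only Tur\'an's Theorem and the basic properties of entropy. It uses no regularity lemma, containers or stability argument, and it works under a weaker hypothesis on $r$.
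\end{abstract}

\maketitle

\section{Introduction}

Tur\'an's Theorem~\cite{turan} states that the largest number $\ex(n,K_k)$ of edges in a $K_k$-free graph on $n$ vertices is attained only by the balanced complete $(k-1)$-partite graph $T_{k-1}(n)$. Erd\H{o}s and Rothschild~\cite{Erd74} asked whether this graph also has the most $2$-edge-colorings without a monochromatic $K_k$. For large $n$ it does, as shown by Yuster~\cite{yuster} for $k=3$ and by Alon, Balogh, Keevash and Sudakov~\cite{ABKS} in general. Other forbidden color patterns were studied by Balogh~\cite{Bal06} and by Benevides, Hoppen and Sampaio~\cite{BHS17}, and a general framework is developed in~\cite{GPPS}. For the rainbow pattern, Hoppen, Lefmann and Odermann~\cite{HLO} showed that $T_{k-1}(n)$ is optimal when there are at least $\binom k2^{8k-4}$ colors.

This note concerns an extension of the rainbow problem introduced in~\cite{HLN}. Fix integers $k\geq 3$, $r\ge2$ and $2\le s\le\binom k2$. A coloring of the edges of a graph $G$ with colors from $[r]=\{1,\dots,r\}$ is \emph{valid} ($\mathcal P_{k,s}$-free, in the language of~\cite{HLN}) if every copy of $K_k$ receives fewer than $s$ colors. Let $c(G)$ be the number of valid colorings of $G$, and let $c(n)$ be its maximum over $n$-vertex graphs. A graph attaining this maximum is \emph{extremal}. Throughout,
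\[
q=k-1,\qquad N=\binom k2,
\]
and \emph{logarithms and entropies are taken in base $r$}. Our aim is to prove the following theorem. The function $r_0$ is recalled in Section~\ref{sec_r0}.

\begin{theorem}[Hoppen, Lefmann and Nolibos~\cite{HLN}]\label{thm_HLN}
Let $k\ge4$, $2\le s\le N$ and $r\ge r_0(k,s)$. If $n$ is sufficiently large, then every $n$-vertex graph $G$ satisfies $c(G)\le r^{\ex(n,K_k)}$, with equality if and only if $G$ is isomorphic to $T_{k-1}(n)$.
\end{theorem}

The original proof, the only one we know for the whole statement, first obtains a stability theorem from the Regularity Lemma, F\"uredi's stability theorem and a linear program. A second argument, in two cases, then gives the exact result. For $k=4$ and $s=6$, H\`an, Hoppen, M\"uller and Schmidt~\cite{HHMS} reached the optimal range $r\ge12$. They also go through stability, using containers as Balogh and Li~\cite{BL19} did for triangles.

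We prove the exact result directly, under the following hypothesis.

\begin{theorem}\label{thm_main}
Let $k\ge3$, $2\le s\le N$ and $r\ge s$. Write $d_b=1-\log b$, and suppose that
\begin{equation}\label{hyp}
\sigma(b):=\sum_{j=1}^{q}\left\lfloor\frac{j}{q\,d_b}\right\rfloor\le N-s+b\qquad\text{for every }b\in[s-1].
\end{equation}
Then the conclusion of Theorem~\ref{thm_HLN} holds.
\end{theorem}

The role of stability is played by a statement about deleting a single vertex.

\begin{theorem}\label{thm_step}
Let $k,s,r$ be as in Theorem~\ref{thm_main} and let $n$ be sufficiently large. If some extremal $n$-vertex graph contains $K_k$, then $c(n)<r^{(1-1/q)n-2}\,c(n-1)$.
\end{theorem}

Here is the idea. If the inequality fails, then the colors at each vertex of a random valid coloring carry a lot of entropy. Revealing the colors at a few random vertices makes the edges of a typical $K_k$ almost independent, so each edge has a list of colors that may be used almost freely. We then grow a $K_k$ with long lists greedily. This could get stuck only at the last vertex, as it does in the Tur\'an graph. To prevent this, we start at a vertex of degree at least $(1-1/k)n$, which symmetrization provides.

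Several ingredients are borrowed. Symmetrization is due to Zykov~\cite{zykov} and was applied to color patterns in~\cite{BHS17}. Iterated vertex deletion appears in~\cite{ABKS,HLN}, and lists of colors are standard (see~\cite{FOU,HLN}). A vertex of large degree is used to produce common neighbors in~\cite{HHMS}. Reducing correlations by conditioning on random coordinates is the \emph{pinning} method of Montanari~\cite{Mon} and of Raghavendra and Tan~\cite{RT} (see also~\cite{MR}). It is related to the approaches to regularity of Tao~\cite{tao} and Ishigami~\cite{ishi}. We prove the forms that we need. What is new, to our knowledge, is the combination that removes the stability step.

\subsection{The function $r_0(k,s)$}\label{sec_r0}

Let $k\ge4$. For $2\le\nu\le q$, put
\[
A(k,\nu)=N-\ex(k,K_{\nu+1})\qquad\text{and}\qquad B_\nu=\max\{1,\ s-1-A(k,\nu)\}.
\]
The three cases of the definition in~\cite{HLN} can be written as one, by substituting $\mu=k-i+1$ for the index $i$ used there: $r_0(k,s)$ is the least integer greater than
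\begin{equation}\label{def_r0}
B_2^{\lambda}\cdot(s-1)^{\frac{q}{q-1}}\cdot\prod_{\mu=3}^{q}B_\mu^{\frac1{(\mu-1)(\mu-2)}}.
\end{equation}
The exponent $\lambda$ matters only when $B_2\ge2$, that is, when $s>A(k,2)+2$. In that range it is defined as follows.
\begin{itemize}
\item If $N-s+2\ge\lfloor k/2\rfloor$, then $\lambda=1+2p/(p-1)$, where $p\in\{2,\dots,q\}$ is the largest integer with $\lfloor k/p\rfloor\binom p2+\binom{k-p\lfloor k/p\rfloor}{2}\le N-s+2$.
\item If $N-s+2<\lfloor k/2\rfloor$, then $\lambda=1+4q/(N-s+2)$.
\end{itemize}
We shall use only that, in both cases,
\begin{equation}\label{eq_lambda}
\lambda\ge2\qquad\text{and}\qquad q/\lambda\le N-s+2.
\end{equation}
Table~\ref{values} compares some values of $r_0$ from~\cite{HLN} with~\eqref{hyp}.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$(k,s)$ & $(4,4)$ & $(4,5)$ & $(4,6)$ & $(5,10)$ & $(6,15)$\\ \hline
$r_0(k,s)$ & $8$ & $222$ & $5434$ & $218896$ & $\approx1.4\cdot10^{12}$\\ \hline
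least $r$ satisfying \eqref{hyp} & $6$ & $9$ & $12$ & $19$ & $28$\\ \hline
\end{tabular}
\medskip
\caption{The number of colors required by Theorems~\ref{thm_HLN} and~\ref{thm_main}.}\label{values}
\end{table}

Section~\ref{sec_prelim} contains two lemmas, and Section~\ref{sec_step} derives Theorem~\ref{thm_step} from them. Theorems~\ref{thm_main} and~\ref{thm_HLN} follow in Section~\ref{sec_main}.

\section{Preliminaries}\label{sec_prelim}

\subsection{Symmetrization}

\begin{lemma}\label{lem_sym}
If some extremal $n$-vertex graph contains $K_k$, then some extremal $n$-vertex graph has a vertex of degree at least $(1-1/k)n$.
\end{lemma}

\begin{proof}
Let $u,v$ be distinct non-adjacent vertices of an extremal graph $G$. Let $G_u$ be obtained by replacing $v$ with a non-adjacent twin of $u$, and define $G_v$ symmetrically. For a valid coloring $\phi$ of $G-u-v$, let $a_\phi$ and $b_\phi$ count its valid extensions to $G-v$ and to $G-u$. No clique contains both $u$ and $v$, so
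\[
2c(G)=\sum_\phi 2a_\phi b_\phi\le\sum_\phi a_\phi^2+\sum_\phi b_\phi^2=c(G_u)+c(G_v).
\]
Hence $G_u$ is extremal too.

Now choose an extremal graph $G$ and a $k$-clique $K$ in it so that $\sum_{u\in K}\deg(u)$ is maximum. Every vertex $v$ has at least $k-1$ neighbors in $K$. Otherwise $v\notin K$, and replacing $v$ with a twin of one of its non-neighbors in $K$ would increase the sum. Thus the sum is at least $(k-1)n$.
\end{proof}

\subsection{Entropy and lists}

We use the chain rule, the fact that conditioning does not increase entropy, and the fact that a variable with $m$ values has entropy at most $\log m$, with equality if it is uniform.

Suppose that $G$ has a distinguished vertex $x$ and that each edge $e$ has a list $L(e)\subseteq[r]$. A tuple $(v_1,\dots,v_q)$ of vertices is \emph{bad} if $x,v_1,\dots,v_q$ form a $K_k$ whose edges can be colored from their lists so that at least $s$ colors appear.

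\begin{lemma}\label{lem_lists}
Let $\alpha,\eps,\delta>0$ and let $n$ be sufficiently large. Let $x$ be a vertex of an $n$-vertex graph $G$ such that $c(G)\ge r^{\alpha n}c(G-v)$ for every vertex $v$. Then there are non-empty lists $L(e)\subseteq[r]$, $e\in E(G)$, such that
\begin{itemize}
\item[(a)] $\sum_{w\sim v}\log|L(vw)|\ge(\alpha-2\eps)n$ for every vertex $v$;
\item[(b)] fewer than $\delta n^q$ tuples are bad.
\end{itemize}
\end{lemma}

\begin{proof}
By uniform continuity of entropy, there is $0<\eta\le1/r$ such that every distribution $(p_1,\dots,p_r)$ has entropy at most $\eps+\log|\{i:p_i\ge\eta\}|$. Put $\kappa=-\log(1-\eta^N)>0$.

Let $\chi$ be a uniformly random valid coloring of $G$, with $\chi(vw)=0$ whenever $vw$ is not an edge (in particular when $v=w$). Let $v_0=x$, and choose $v_1,\dots,v_q,u_1,u_2,\dots$ uniformly from $V(G)\setminus\{x\}$, independently of each other and of $\chi$. Let $Y=(\chi(v_iv_j))_{0\le i<j\le q}$, and let $Z_t$ record the colors of all edges meeting $\{u_1,\dots,u_t\}$. Entropies are computed with these vertices fixed, and $\E$ averages over their choice.

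\smallskip
\noindent\textbf{Choosing the lists.} The function
\[
h(t)=\E\sum_{0\le i<j\le q}H\bigl(\chi(v_iv_j)\mid Z_t\bigr)
\]
is non-increasing and takes values in $[0,N]$. So there is a $t$, bounded independently of $G$ and $n$, with $h(t)-h(t+q)\le\kappa\delta/4$.

Expand $H(Y\mid Z_t)$ by the chain rule, placing the pairs that contain the index $0$ last. Every pair preceding $\{i,j\}$ contains an index $\ell\notin\{0,i,j\}$. Hence the term of $\{i,j\}$ does not increase if we condition instead on all colors at $u_1,\dots,u_t$ and at the vertices $v_\ell$ with $\ell\notin\{0,i,j\}$. These are at most $t+q$ independent random vertices, and they are independent of $v_i$ and $v_j$. Therefore $\E H(Y\mid Z_t)\ge h(t+q)$, and so
\begin{equation}\label{eq_pin}
\E\Bigl[\sum_{i<j}H\bigl(\chi(v_iv_j)\mid Z_t\bigr)-H(Y\mid Z_t)\Bigr]\le\frac{\kappa\delta}4 .
\end{equation}
Reveal $U=\{u_1,\dots,u_t\}$ and the value $z$ of $Z_t$. Write $H_z$ for entropy given $Z_t=z$, and set
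\[
L(e)=\{i\in[r]:\ \Pr(\chi(e)=i\mid Z_t=z)\ge\eta\}.
\]
These random lists are non-empty, and $H_z(\chi(e))\le\log|L(e)|+\eps$.

\smallskip
\noindent\textbf{Few tuples are bad.} Fix $U$, $z$ and $v_1,\dots,v_q$. Let $P$ be the distribution of $Y$ given $Z_t=z$, and let $Q$ be the product of its $N$ marginals. By Jensen's inequality,
\[
\sum_{i<j}H_z\bigl(\chi(v_iv_j)\bigr)-H_z(Y)=\sum_{y\in\supp P}P(y)\log\frac{P(y)}{Q(y)}\ge-\log Q(\supp P)\ge0 .
\]
If the tuple is bad, then a coloring $y$ that witnesses this has $Q(y)\ge\eta^N$. It also has $P(y)=0$, because $\chi$ is valid. In that case the left-hand side is at least $\kappa$. By~\eqref{eq_pin}, the expected proportion of bad tuples is at most $\delta/4$. So, with probability at least $1/2$, fewer than $\delta n^q/2$ tuples are bad.

\smallskip
\noindent\textbf{The lists are long.} Fix $U$ and $v\notin U$. Let $\C_z$ be the set of valid colorings with $Z_t=z$, and let $\C'_z$ be the set of their restrictions to $G-v$. A coloring of $G-v$ determines $z$ except on at most $t$ edges, so $\sum_z|\C_z'|\le r^tc(G-v)$. The values $z$ with $|\C_z|<r^{(\alpha-\eps)n}|\C'_z|$ therefore have total probability at most
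\[
r^{(\alpha-\eps)n+t}\,\frac{c(G-v)}{c(G)}\le r^{t-\eps n}<\frac1{2n}.
\]
For every other $z$, since $\chi$ is uniform on $\C_z$ given $Z_t=z$,
\[
(\alpha-\eps)n\le H_z(\chi)-\log|\C_z'|\le\sum_{w\sim v}H_z\bigl(\chi(vw)\bigr)\le\sum_{w\sim v}\log|L(vw)|+\eps n .
\]
Thus, with probability greater than $1/2$, the inequality in (a) holds for all $v\notin U$.

\smallskip
Fix an outcome with both properties, and enlarge to $[r]$ the lists of all edges meeting $U$. Now (a) holds for $v\in U$ as well, since $c(G)\le r^{\deg(v)}c(G-v)$ gives $\deg(v)\ge\alpha n$. As $x\notin U$, we have created at most $qtn^{q-1}\le\delta n^q/2$ bad tuples, so (b) holds.
\end{proof}

\section{Proof of Theorem~\ref{thm_step}}\label{sec_step}

Since $r\ge s$, we have $d_b>0$ for all $b\in[s-1]$. Choose $0<\gamma\le1$ so small that replacing each $j/q$ with $j/q+\gamma$ changes none of the floors in~\eqref{hyp}. Put $\eps=\gamma/(3k^4)$ and $\delta=(\gamma/(4k^2))^q$.

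Suppose that the theorem fails for some large $n$. By Lemma~\ref{lem_sym}, there is an extremal $n$-vertex graph $G=(V,E)$ with a vertex $x$ of degree at least $(1-1/k)n$. For every vertex $v$,
\[
c(G)=c(n)\ge r^{(1-1/q)n-2}c(n-1)\ge r^{(1-1/q-\eps)n}c(G-v).
\]
Take the lists given by Lemma~\ref{lem_lists} with $\alpha=1-1/q-\eps$. Define the \emph{cost} of a pair of vertices to be $d(v,w)=1-\log|L(vw)|$ if $vw\in E$, and $d(v,w)=1$ otherwise (in particular when $v=w$). Costs are non-negative, and part (a) of the lemma says that
\begin{equation}\label{eq_cost}
\sum_{w\in V}d(v,w)\le(1/q+3\eps)n\qquad\text{for every }v\in V.
\end{equation}
Call $(v_1,\dots,v_q)$ \emph{cheap} if it forms a clique with $v_0=x$ and
\[
\sum_{i<j}d(v_i,v_j)\le j/q+\gamma\qquad\text{for each }j\in[q].
\]
The next two steps together contradict part (b) of the lemma.

\smallskip
\noindent\textbf{At least $\delta n^q$ tuples are cheap.} Let $j\in[q]$, suppose that $v_0,\dots,v_{j-1}$ have been chosen, and let $W$ be their common neighborhood. By~\eqref{eq_cost}, each vertex has at most $(1/q+3\eps)n$ non-neighbors, counting itself, and $x$ has at most $n/k$. Hence
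\[
\frac{|W|}{n}\ge1-\frac1k-(q-1)\Bigl(\frac1q+3\eps\Bigr)\ge\frac1{qk}-3k\eps\ge\frac1{k^2}.
\]
Put $D(w)=\sum_{i<j}d(v_i,w)$. Every $w\notin W$ has $D(w)\ge1\ge j/q$, so~\eqref{eq_cost} gives
\[
\sum_{w\in W}\bigl(D(w)-j/q\bigr)\le\sum_{w\in V}\bigl(D(w)-j/q\bigr)\le3k\eps n\le\frac\gamma2|W|.
\]
Thus the mean of $D$ on $W$ is at most $j/q+\gamma/2$. By Markov's inequality and $j/q+\gamma\le 2$, at least $\gamma|W|/4\ge\gamma n/(4k^2)$ vertices $w\in W$ satisfy $D(w)\le j/q+\gamma$. Any of them can serve as $v_j$.

\smallskip
\noindent\textbf{Every cheap tuple is bad.} Let $b\in[s-1]$. An edge whose list has at most $b$ colors costs at least $d_b$. For each $j$, the number of such edges $v_iv_j$ with $i<j$ is therefore at most $\lfloor(j/q+\gamma)/d_b\rfloor=\lfloor j/(qd_b)\rfloor$. By~\eqref{hyp}, at least $N-\sigma(b)\ge s-b$ edges of the clique have lists with more than $b$ colors. This is also true for $b=0$. So, if the $s$ longest lists of the clique are arranged in increasing order of size, the $i$th has at least $i$ colors. We can pick distinct colors from them one at a time, and the tuple is bad. \qed

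\section{Proofs of Theorems~\ref{thm_main} and~\ref{thm_HLN}}\label{sec_main}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Suppose that Theorem~\ref{thm_step} applies for all $n>n_1$. Let
\[
g(n)=\log c(n)-\ex(n,K_k).
\]
All colorings of $T_q(n)$ are valid, so $g(n)\ge0$. Note also that
\[
\ex(n,K_k)-\ex(n-1,K_k)=n-\lceil n/q\rceil\ge(1-1/q)n-1 .
\]
If $n>n_1$ and some extremal $n$-vertex graph contains $K_k$, then Theorem~\ref{thm_step} gives $g(n-1)>g(n)+1>0$. An extremal graph on $n-1$ vertices then has more than $\ex(n-1,K_k)$ edges, so it contains $K_k$ as well. Repeating this argument, we get $n-n_1<g(n_1)\le\binom{n_1}2$.

Hence, for $n>n_1+\binom{n_1}2$, every extremal graph $G$ is $K_k$-free and has exactly $r^{|E(G)|}$ valid colorings. By Tur\'an's Theorem, it is $T_q(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_HLN}]
Let $r\ge r_0(k,s)$. All factors in~\eqref{def_r0} are at least $1$, so $r\ge s$. It remains to check~\eqref{hyp}. For $b=1$ we have $\sigma(1)=1\le N-s+1$.

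\smallskip
\noindent\textbf{Case 1: $2\le b\le B_2$.} Here $r>b^\lambda$, so $d_b>1-1/\lambda\ge1/2$. The $j$th term of $\sigma(b)$ is therefore at most $1$, and it vanishes unless $j>q-q/\lambda$. By~\eqref{eq_lambda},
\[
\sigma(b)\le\lceil q/\lambda\rceil\le N-s+2\le N-s+b .
\]

\noindent\textbf{Case 2: $B_2<b\le s-1$.} Here $A(k,2)\ge s-b$. Let $\nu\in\{2,\dots,q\}$ be largest with $A(k,\nu)\ge s-b$. Then $B_\mu\ge b$ for $\nu<\mu\le q$, and
\[
\frac q{q-1}+\sum_{\mu=\nu+1}^q\frac1{(\mu-1)(\mu-2)}=\frac\nu{\nu-1}.
\]
So~\eqref{def_r0} gives $r>b^{\nu/(\nu-1)}$, that is, $d_b>1/\nu$. The $j$th term of $\sigma(b)$ is thus less than $j\nu/q\le\min\{j,\nu\}$, and hence at most $\min\{j,\nu\}-1\le j-\lfloor j/\nu\rfloor$. Distributing $k$ vertices cyclically among $\nu$ classes shows that $\sum_{j=1}^q\lfloor j/\nu\rfloor=A(k,\nu)$. Consequently $\sigma(b)\le N-A(k,\nu)\le N-s+b$.
\end{proof}

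\section{Final remarks and open problems}

Condition~\eqref{hyp} is sometimes best possible. Let $1\le m<q$, and suppose that $b=s-1-\ex(k,K_{m+1})$ satisfies $1\le b\le r$. Split $V(K_n)$ into $m$ classes of almost equal size. Color the edges inside classes from $[b]$ and all other edges from $[r]$. Every such coloring is valid, and the logarithm of their number is $(1-d_b/m)n^2/2+O(n)$. So $T_q(n)$ is not extremal for large $n$ if
\begin{equation}\label{eq_lower}
r<b^{q/(q-m)} .
\end{equation}
The case $m=1$ is in~\cite{HLN}, and for rainbow copies this construction appears in work of Cao, Lu and Zhang~\cite[Section~1.3]{CLZ}. Taking $m=1$ shows that the values $6$, $12$, $19$ and $28$ in Table~\ref{values} cannot be lowered. For large rainbow cliques, a different choice of $m$ matches Theorem~\ref{thm_main}.

\begin{proposition}
Let $k\ge37$ and $s=\binom k2$, and let $n$ be large in terms of $k$ and $r$. Then $T_{k-1}(n)$ is the unique extremal graph if $r>3^{(k-1)/3}$, and it is not extremal if $3\le r<3^{(k-1)/3}$.
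\end{proposition}

\begin{proof}
The second assertion is~\eqref{eq_lower} with $m=k-4$ and $b=3$. Now let $r>3^{q/3}$ and $b\in[N-1]$. As $k\ge37$, we have $r>N^2$. Hence $d_b>1/2$ and $\sigma(b)=1+\lfloor q\log b\rfloor$. Since $b^{1/b}\le3^{1/3}$ for all positive integers $b$, we have $q\log b<b$. Thus $\sigma(b)\le b$, which is~\eqref{hyp}.
\end{proof}

For general $k$ and $s$, a gap may remain between~\eqref{hyp} and~\eqref{eq_lower}.

\begin{question}
Suppose that $r\ge s$, and that $r>b^{q/(q-m)}$ for every $1\le m<q$ for which $b=s-1-\ex(k,K_{m+1})$ is positive. Is $T_{k-1}(n)$ the unique extremal graph for all large $n$?
\end{question}

\end{document}
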